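\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\p}{P_{n,2d}}
\newcommand{\h}{H_{n,2d}}
\newcommand{\hd}{H_{n,d}}
\newcommand{\sq}{\Sigma_{n,2d}}
\newcommand{\ql}{Q_{\ell}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{How Many Cayley-Bacharach Relations Separate Nonnegative Polynomials from Sums of Squares?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman proved that if a nonnegative ternary sextic or quaternary quartic is not a sum of squares, then this is certified by its values on a finite set that carries a single Cayley-Bacharach relation and has at most two nonreal points. We find the exact range of this phenomenon. It occurs in two more cases, ternary octics and quinary quartics, and in no others. In the new cases $13$ and $11$ points suffice. These numbers are optimal, and the pair of nonreal points cannot be avoided. For forms of degree $2d$ in $n$ variables we show that the number of relations needed has order $d^{n-1}$ when $n$ is fixed, and order $n^{2d-1}$ when $d$ is fixed.
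\end{abstract}

\maketitle

\section{Introduction}
A sum of squares of real polynomials takes only nonnegative values. Hilbert determined when the converse holds: for forms of degree $2d$ in $n\geq 2$ variables this happens exactly when $(n-2)(d-1)\leq 1$ \cite{Hil}. His counterexamples start from a finite set of points on which the values of forms of degree $d$ satisfy one linear relation, a Cayley-Bacharach relation. The relation restricts the values of sums of squares, and there are nonnegative forms that violate the restriction \cite{Rez2}.

Blekherman showed that this mechanism accounts for every counterexample among ternary sextics and quaternary quartics, the two cases with $(n-2)(d-1)=2$ \cite[Theorems 1.1 and 1.2]{Ble}. Each counterexample is detected on the $9$ common zeroes of two cubics, respectively the $8$ common zeroes of three quadrics, and at most two of these points are nonreal. Iliman and de Wolff constructed such certificates for forms with many zeroes \cite{IdW}, and El Khadir restated them as inequalities between square roots of values \cite{ElK}. Recently Mao and Wang showed that for ternary sextics all nine points can be taken real \cite{MW}.

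Beyond these two cases, the separating inequalities have been studied through the ranks of their Hankel matrices. Inequalities of smallest rank were constructed from complete intersections in \cite{BleG}. Blekherman and Sinn found all the ranks for ternary forms of degree at most $12$, and constructed examples of largest rank from sets with one relation, which have $13$ points in the case of octics \cite{BS}. Related examples in more variables appear in \cite{LV}. To our knowledge it has remained open, in these larger cases, how far the inequalities coming from one relation go toward detecting \textit{every} nonnegative form that is not a sum of squares.

We show that they detect all such forms when $(n-2)(d-1)=3$, and that they fail to do so whenever $(n-2)(d-1)\geq 4$. In the new cases the largest sets of points are no longer complete intersections. They are zero sets of twisted differential forms on projective space.

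\subsection{Main Results}
We write $\hd$ for the space of real forms of degree $d$ in $n$ variables. Inside $\h$ lie the cone $\p$ of nonnegative (\textit{psd}) forms and the cone $\sq$ of sums of squares (\textit{sos}). We refer to this as the case $(n,2d)$.

All finite sets $\Gamma\subset\co\pp^{n-1}$ in this paper are invariant under complex conjugation. Let $z_1,\dots,z_s$ be affine representatives of the points of $\Gamma$. A \textit{(Cayley-Bacharach) relation} on $\Gamma$ is a vector $u\in\co^s$ such that
$$u_1f(z_1)+\dots+u_sf(z_s)=0\quad\text{for all}\quad f\in\hd.$$
Let $r(\Gamma)$ be the dimension of the space of relations. A \textit{certificate} for $p\in\h$ on $\Gamma$ is a real linear functional on $\h$ of the form
$$\ell(f)=\sum\mu_if(z_i),\qquad \mu_i\in\co,$$
which is nonnegative on $\sq$ and satisfies $\ell(p)<0$. Our first result treats the case $(3,8)$:

\begin{theorem}\label{T38}
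Every $p\in P_{3,8}$ that is not sos has a certificate on a set $\Gamma$ with $r(\Gamma)=1$ and at most $2$ nonreal points. The set $\Gamma$ can be chosen to be either the $12$ common zeroes of a real cubic and a real quartic, or the $13$ common zeroes of three real quartics satisfying $x_1f_1+x_2f_2+x_3f_3=0$.
\end{theorem}

Its counterpart for $(5,4)$ involves three kinds of sets:

\begin{theorem}\label{T54}
Every $p\in P_{5,4}$ that is not sos has a certificate on a set $\Gamma$ with $r(\Gamma)=1$ and at most $2$ nonreal points. The set $\Gamma$ can be chosen to be the $8$ common zeroes of a real linear form and three real quadrics, or the $10$ points cut by a real quadric on a real elliptic normal quintic curve, or the $11$ common zeroes of five real quadrics satisfying $x_1f_1+\dots+x_5f_5=0$.
\end{theorem}

When $\p\neq\sq$, let $\rho(n,2d)$ be the least $r$ such that every $p\in\p\setminus\sq$ has a certificate on some set $\Gamma$ with $r(\Gamma)\leq r$. This definition does not restrict the size of $\Gamma$, its position, or its number of nonreal points. Even so, there are no further cases:

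\begin{theorem}\label{TRange}
Suppose that $\p\neq\sq$. Then $\rho(n,2d)=1$ if and only if $(n,2d)$ is one of
$$(3,6),\quad(4,4),\quad(3,8),\quad(5,4).$$
\end{theorem}

We prove these three theorems in Section \ref{SProofs}. We also deduce an explicit test, analogous to El Khadir's test for quaternary quartics \cite[Theorem 4.2]{ElK}.

\begin{cor}\label{CTest}
Let $m=12$ in the case $(3,8)$ and $m=10$ in the case $(5,4)$. A psd form $p$ is sos if and only if
\begin{equation}\label{ETest}
\bigl|\re\sqrt{p(w)}\bigr|\leq\sum_{i=1}^m|u_i|\sqrt{p(v_i)}
\end{equation}
whenever $w\in\co^n$, $v_i\in\rr^n$ and $u_i\in\rr$ satisfy $\re f(w)=\sum_{i=1}^m u_if(v_i)$ for all $f\in\hd$.
\end{cor}

In Section \ref{SPair} we show that the bounds in Theorems \ref{T38} and \ref{T54} are sharp. In particular, the theorem of Mao and Wang has no analogue in the new cases.

\begin{theorem}\label{TSharp}
In the case $(3,8)$ (resp.\ $(5,4)$) there is a strictly positive form that is not sos, has no certificate on fewer than $13$ (resp.\ $11$) points, and has no certificate on any set $\Gamma$ of real points with $r(\Gamma)=1$.
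\end{theorem}

In Section \ref{SGrowth} we determine how fast the number of relations grows outside of the range of Theorem \ref{TRange}.

\begin{theorem}\label{TGrowth}
For fixed $n\geq3$ we have $\rho(n,2d)=\Theta(d^{\,n-1})$ as $d\to\infty$. For fixed $d\geq2$ we have $\rho(n,2d)=\Theta(n^{2d-1})$ as $n\to\infty$.
\end{theorem}

As in \cite{Ble}, we work with the dual cone $\sq^*$ and with the kernels of its extreme rays. Both directions of Theorem \ref{TRange} come from linear syzygies of the kernel. In the cases $(3,8)$ and $(5,4)$ such a syzygy must exist, and it produces the set $\Gamma$. In larger cases we construct kernels whose syzygies rule out every possible $\Gamma$.

\section{Dual Cones}
For $\ell\in\h^*$ let $\ql(f)=\ell(f^2)$, a quadratic form on $\hd$. Thus $\ell\in\sq^*$ means that $\ql$ is positive semidefinite. By the \textit{kernel} of $\ell$ we always mean the kernel of $\ql$:
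$$W=\{f\in\hd \mid \ell(fg)=0\text{ for all }g\in\hd\}.$$
We write $\langle W\rangle$ for the ideal generated by $W$ and $I(\Gamma)$ for the ideal of real forms vanishing on $\Gamma$. Common zeroes are taken in $\co\pp^{n-1}$. Recall that $\p^*$ consists of the finite nonnegative combinations of evaluations at real points.

We call a nonzero $\ell\in\sq^*$ \textit{rigid} if its kernel $W$ has no common zeroes and $\langle W\rangle_{2d}$ is a hyperplane in $\h$. Every extreme ray of $\sq^*$ is spanned by a point evaluation or by a rigid functional \cite[Lemma 2.2, Corollary 2.3, Lemma 2.4]{Ble}. Hence for every $p\in\p\setminus\sq$ there is a rigid $\ell$ with $\ell(p)<0$. The next lemma shows that every rigid functional is needed, up to approximation.

\begin{lemma}\label{LLimit}
Let $\ell$ be rigid, let $f_1,\dots,f_k$ be a basis of its kernel, and set $p_\epsilon=\sum f_i^2-\epsilon|x|^{2d}$. For small $\epsilon>0$ the form $p_\epsilon$ is strictly positive and not sos. If $\ell_\epsilon\in\sq^*$ and $\ell_\epsilon(p_\epsilon)<0$, then suitable positive multiples of $\ell_\epsilon$ converge to $\ell$ as $\epsilon\to0$.
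\end{lemma}
\begin{proof}
The form $\sum f_i^2$ is strictly positive and $\ell(p_\epsilon)=-\epsilon\ell(|x|^{2d})<0$. Scale all functionals to take the value $1$ on $|x|^{2d}$. They then lie in a compact set, and $0\leq\sum\ell_\epsilon(f_i^2)<\epsilon$. Any limit point has the $f_i$ in its kernel, so by rigidity it equals $\ell$.
\end{proof}

We will also perturb kernels. For ternary sextics this argument appears in \cite[Proposition 4.2]{MW}.

\begin{lemma}\label{LPerturb}
Let $\ell$ be rigid with kernel $W$. Let $W'\subset\hd$ be a subspace of the same dimension, sufficiently close to $W$, with $\langle W'\rangle_{2d}\neq\h$. Then $W'$ is the kernel of a rigid functional $\ell'$, which can be scaled so that $\ell'\to\ell$ as $W'\to W$.
\end{lemma}
\begin{proof}
Having no common zeroes is an open condition. By semicontinuity of rank, $\langle W'\rangle_{2d}$ is a hyperplane close to $\langle W\rangle_{2d}$, so it is defined by a functional $\ell'$ close to $\ell$. The form $Q_{\ell'}$ has $W'$ in its kernel, and it remains positive definite on a fixed complement of $W$.
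\end{proof}

\subsection{Relations and Negative Weights}
We say that $\ell\in\sq^*$ has \textit{index at most $r$} if
\begin{equation}\label{EIndex}
\ell(f)=\lambda(f)-\sum_{j=1}^r\re f(w_j)\qquad\text{for some}\quad\lambda\in\p^*,\quad w_j\in\co^n.
\end{equation}
The following two lemmas are versions of \cite[Lemma 4.2]{Ble} and \cite[Theorems 6.1 and 7.1]{Ble}.

\begin{lemma}\label{LIndex}
Let $\ell\in\sq^*$ be a combination of evaluations on $\Gamma$, with conjugate representatives and conjugate weights at conjugate points. Then the number of real points with negative weight plus the number of nonreal pairs with nonzero weight is at most $r(\Gamma)$. Consequently every certificate on $\Gamma$ has index at most $r(\Gamma)$, and the $w_j$ can be taken real if all points of $\Gamma$ are real.
\end{lemma}
\begin{proof}
Consider the quadratic form $\sum\mu_iy_i^2$ on the real space of conjugation invariant vectors of values. Each negative weight and each nonreal pair with nonzero weight contributes one negative eigenvalue. The form is positive semidefinite on the image of $\hd$, which has codimension $r(\Gamma)$. This proves the first claim. For the second, average a given expression of $\ell$ with its conjugate, and absorb the exceptional weights into the representatives.
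\end{proof}

\begin{lemma}\label{LConstruct}
Suppose that $\Gamma$ has at most $2$ nonreal points, that $r(\Gamma)=1$, and that all coefficients of the relation are nonzero. Suppose also that $U=I(\Gamma)_d$ has zero set $\Gamma$ and $\langle U\rangle_{2d}=I(\Gamma)_{2d}$. Then there is a rigid functional with kernel $U\oplus\rr g$ for some $g\in\hd$.
\end{lemma}
\begin{proof}
Choose representatives so that the relation reads $\re f(w)=\sum_{i=1}^mu_if(v_i)$ with $u_i$ and $v_i$ real. Here $w$ represents a nonreal point if there is one, and otherwise $w$ is real. Put $\ell(f)=m\sum u_i^2f(v_i)-\re f(w)$. Then
$$\ql(f)=m\sum\bigl(u_if(v_i)\bigr)^2-\Bigl(\sum u_if(v_i)\Bigr)^2+\bigl(\im f(w)\bigr)^2\geq0.$$
The kernel is $W=U\oplus\rr g$, where $u_ig(v_i)=1$ and $g(w)=m$. Such a $g$ exists because these values satisfy the only relation. Clearly $W$ has no common zeroes. A functional vanishing on $\langle W\rangle_{2d}$ vanishes on $I(\Gamma)_{2d}$, so it is a combination of evaluations at the points $z_i$ of $\Gamma$ with some weights $\mu_i$. The vector $(\mu_ig(z_i))$ is then a relation, so the functional is unique up to scaling.
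\end{proof}

Finally we recall Gorenstein duality \cite{EGH}. Suppose that forms $q_1,\dots,q_n$ of degrees $e_1,\dots,e_n$ have no common zeroes, and let $A=\rr[x_1,\dots,x_n]/\langle q_1,\dots,q_n\rangle$ and $D=\sum(e_i-1)$. Then the socle $A_D$ has dimension one and the pairings $A_j\times A_{D-j}\to A_D$ are perfect. The $q_i$ form a regular sequence, so their syzygies are generated by the Koszul syzygies.

\section{Structure of Extreme Rays of $\Sigma_{3,8}^*$ and $\Sigma_{5,4}^*$}
The cases $(3,8)$ and $(5,4)$ can be treated together, since in both of them
$$n(d-1)=2d+1\qquad\text{and}\qquad\dim\hd=15.$$
We consider three types of lists of real forms of degree $d$, and attach a number $s$ to each:
\begin{enumerate}
\item[(I)] $x_1m,\dots,x_nm,q_1,\dots,q_{n-2}$, where $\deg m=d-1$. Here $s=12$ for $n=3$ and $s=8$ for $n=5$.
\item[(II)] For $n=5$ only: the five principal $4\times4$ Pfaffians of a skew $5\times5$ matrix of linear forms, together with one more quadric. Here $s=10$.
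\item[(III)] $f_1,\dots,f_n$ with $\sum x_if_i=0$. Here $s=13$ for $n=3$ and $s=11$ for $n=5$.
\end{enumerate}
Every list has $16-s$ members, and the lists of each type are parametrized by a real vector space.

\begin{lemma}\label{LGeneral}
A general list of each type defines $s$ distinct reduced points.
\end{lemma}
\begin{proof}
For type (I) this follows from the theorems of Bertini and B\'ezout. In type (II) the Pfaffians define the intersection of the Grassmannian $\operatorname{Gr}(2,5)\subset\pp^9$ with a general $\pp^4$, which is an elliptic normal quintic curve. A general quadric meets it in $10$ points.

By the Euler sequence, a list of type (III) is a section $\sum f_i\,dx_i$ of the bundle $\Omega(d+1)$ on $\pp^{n-1}$. This bundle is globally generated, so a general section has simple zeroes. Their number is the top Chern class, that is, the coefficient of $t^{n-1}$ in $(1+dt)^n/(1+(d+1)t)$. This coefficient is $(d^n+1)/(d+1)=s$.
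\end{proof}

\begin{theorem}\label{TKernel}
Let $\ell$ be rigid in the case $(3,8)$ or $(5,4)$. Then its kernel $W$ has a basis consisting of a list of type (I), (II) or (III) and one further form. In particular $\ql$ has rank $s-2$, which is $10$ or $11$ in the case $(3,8)$ and $6$, $8$ or $9$ in the case $(5,4)$.
\end{theorem}

For $(3,8)$ these ranks, and the corresponding Gorenstein ideals, were found in \cite{BS}.

\begin{proof}
Choose $q_1,\dots,q_n\in W$ with no common zeroes, and let $J$ be the ideal they generate. The quotient by $J$ has socle in degree $2d+1$. Let $\Res$ be a nonzero functional on the socle. By duality, the functionals vanishing on $J_{2d}$ are exactly the maps $f\mapsto\Res(lf)$ with $l$ a linear form, and $l$ is determined by the functional. Choose coordinates so that $\ell(f)=\Res(x_nf)$. Then
$$W=\{g\in\hd\mid x_ng\in J\}.$$

Let a bar denote restriction to $x_n=0$. Let $c$ be the dimension of the space of syzygies $\sum m_i\bar q_i=0$, with $m_i$ linear forms in $x_1,\dots,x_{n-1}$. Each such syzygy gives an element $g=(\sum m_iq_i)/x_n$ of $W$. Since the $q_i$ themselves have no linear syzygies, this identifies the space of syzygies with $W/J_d$. Hence $\dim W=n+c$. Moreover $c\geq1$, because $J_{2d}$ has codimension $n$ while $\langle W\rangle_{2d}$ has codimension $1$. Below we freely change the basis $q_1,\dots,q_n$ of $J_d$ and the coordinates $x_1,\dots,x_{n-1}$.

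\smallskip
\textit{Case 1: the $\bar q_i$ are linearly dependent.} We may assume that $q_n=x_nm$, and then all $x_im$ lie in $W$. The forms $m,q_1,\dots,q_{n-1}$ have no common zeroes and socle degree $2d$, and $\ell$ vanishes on the degree $2d$ part of their ideal. By duality $W$ is the degree $d$ part of this ideal. This is type (I), with further form $q_{n-1}$.

In the remaining cases the $\bar q_i$ are linearly independent. After a change of basis, a given nonzero syzygy takes the shape
\begin{equation}\label{ESyz}
m_1q_1+\dots+m_tq_t-x_ng=0,
\end{equation}
with $m_1,\dots,m_t,x_n$ linearly independent and $2\leq t\leq n-1$. If $c=1$ and $t=n-1$, then rewriting \eqref{ESyz} as $\sum x_if_i=0$ gives type (III), with further form $q_n$.

\smallskip
\textit{Case 2: $n=3$.} Here $t=2$, so $\bar q_1=m_2a$ and $\bar q_2=-m_1a$ for a binary cubic $a$, which is coprime to $\bar q_3$. In any linear syzygy the coefficient of $\bar q_3$ is divisible by $a$, and is therefore zero. Thus $c=1$ and we have type (III).

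\smallskip
\textit{Case 3: $n=5$ and $c=1$.} We must show that $t=4$. Suppose that a vector $F$ of three independent quadrics satisfies $a\cdot F=0$, where $a$ is a vector of three independent linear forms. By exactness of the Koszul complex, $F=a\times b$ for a vector $b$ of linear forms. Then $b\cdot F=0$ is a second, independent, linear syzygy.

If $t=3$, this observation applied to $\bar q_1,\bar q_2,\bar q_3$ contradicts $c=1$. If $t=2$, we apply it to $q_1,q_2,g$. The coefficients $l$ of $g$ in the two syzygies are independent, since the $q_i$ have no linear syzygies. The corresponding functionals $\Res(l\,\cdot)$ both vanish on $\langle W\rangle_4$, which contradicts rigidity.

\smallskip
\textit{Case 4: $n=5$ and $c\geq2$.} We may assume that $\bar q_1,\dots,\bar q_4$ have no common zeroes in $\co\pp^3$. Let $B=\rr[x_1,\dots,x_4]/\langle\bar q_1,\dots,\bar q_4\rangle$, which has socle in degree $4$. Then $\bar q_5$ is nonzero in $B_2$, and $c$ is the dimension of the space of linear forms that annihilate it. Any three independent linear forms generate an ideal containing $B_2$, since some $\bar q_i$ with $i\leq 4$ is nonzero at their common zero. By duality they cannot all annihilate $\bar q_5$. So $c=2$, and we may assume that $x_1$ and $x_2$ annihilate $\bar q_5$.

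The annihilator of $x_1,x_2$ in $B_2$ is dual to $(B/\langle x_1,x_2\rangle)_2$. This is the space of binary quadrics modulo the restrictions of $\bar q_1,\dots,\bar q_4$ to the line $x_1=x_2=0$. The restrictions have no common zeroes, so they span a space of dimension at least $2$. It follows that the dimension is exactly $2$ and that the annihilator is spanned by $\bar q_5$. We may therefore assume that
$$\bar q_1=a_1x_1+a_2x_2,\qquad\bar q_2=b_1x_1+b_2x_2,$$
with $a_i,b_i$ linear. The quadric $\Delta=a_1b_2-a_2b_1$ satisfies
$$x_1\Delta=b_2\bar q_1-a_2\bar q_2,\qquad x_2\Delta=a_1\bar q_2-b_1\bar q_1.$$
We claim that $\Delta\neq0$ in $B$. Otherwise $\Delta=\sum_{i\leq4}c_i\bar q_i$. As $\bar q_1,\dots,\bar q_4$ have no linear syzygies, the two identities give $a_2=-c_2x_1$ and $a_1=c_2x_2$. Then $\bar q_1=0$, which is false. Thus $\Delta$ also spans the annihilator, and we may assume that $\bar q_5=\Delta$.

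Put $u=(b_2,-a_2,-x_1)$ and $v=(-b_1,a_1,-x_2)$. Then $(\bar q_1,\bar q_2,\bar q_5)=u\times v$, so
$$(q_1,q_2,q_5)=u\times v+x_5y$$
for a vector $y$ of linear forms. The two independent syzygies $u$ and $v$ give the elements $u\cdot y$ and $v\cdot y$, which complete the $q_i$ to a basis of $W$. Up to signs, the quadrics $q_1,q_2,q_5,u\cdot y,v\cdot y$ are the Pfaffians of the skew matrix with entries
$$p_{12}=x_5,\quad(p_{13},p_{14},p_{15})=u,\quad(p_{23},p_{24},p_{25})=v,\quad(p_{45},p_{53},p_{34})=-y.$$
Together with $q_3$ they form a list of type (II), and the further form is $q_4$.
\end{proof}

\section{Limits of Certificates with One Relation}
In view of Lemma \ref{LLimit}, to show that one relation is not enough we need a rigid functional that is not a limit of functionals of index at most one. In such a limit points may collide and weights may become unbounded. The next lemma gives a property that survives.

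\begin{lemma}\label{LFiber}
Let $\ell$ be rigid with kernel $W$, and suppose that $\ell$ is a limit of functionals of index at most one. Then there is a nonzero linear functional $y$ on $W$ with the following property. If $Z\subset\pp^{n-1}$ is the subscheme defined by the forms in $\ker y$, then every $h\in\hd$ that vanishes on the scheme $Z$ lies in $W$.

If the approximating functionals have real $w_1$ in \eqref{EIndex}, then it is enough that $h$ lie in the ideal of $Z$ locally at each real point.
\end{lemma}
\begin{proof}
Let $\ell_j\to\ell$, with $\ell_j(F)=\lambda_j(F)-\re F(w_j)$ and $\lambda_j\in\p^*$. Any complex vector can be written as $\zeta R(\mathbf e_1+\sqrt{-1}\,t\,\mathbf e_2)$ with $\zeta\in\co$, $R$ a real orthogonal matrix and $0\leq t\leq1$, and we take $t=0$ for real vectors. We pass to a subsequence, apply orthogonal maps tending to the identity, and change coordinates. This allows us to assume that
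$$w_j=\zeta_jz_j,\qquad z_j=\mathbf e_1+\sqrt{-1}\,t_j\mathbf e_2,\qquad t_j\to t.$$

Suppose first that $t>0$. The forms $(t_j^2x_1^2+x_2^2+\dots+x_n^2)^d$ vanish at $z_j$ and converge to a strictly positive form. Evaluating $\ell_j$ on them shows that the $\lambda_j$ are bounded. Evaluating on $x_1^{2d}$ and $x_1^{2d-1}x_2$ then shows that the $\zeta_j$ are bounded. In the limit we get $\ell(F)=\sum a_iF(v_i)-\re F(w)$, with $a_i>0$ and $v_i$ real. Put $y(f)=\re f(w)$. For $f\in\ker y\subseteq W$ we have
$$0=\ell(f^2)=\sum a_if(v_i)^2+\bigl(\im f(w)\bigr)^2,$$
so $f$ vanishes at $w$ and at all $v_i$. Hence $y\neq0$, as $W$ has no common zeroes. A form $h$ vanishing on $Z$ vanishes at the same points, so it lies in $W$.

Now suppose that $t=0$, which includes the real case. We claim that
\begin{equation}\label{EClaim}
\ell(F)\geq0\quad\text{for all }F\in\p\text{ with }F(\mathbf e_1)=0.
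\end{equation}
This is clear if $t_j=0$ infinitely often, so assume that $t_j>0$. By continuity it is enough to treat forms with $F\geq cx_1^{2d-2}x_2^2$ for some $c>0$. Then $F(\mathbf e_1+\tau\mathbf e_2)=a\tau^2+O(\tau^3)$ with $a\geq c$. Set
$$\alpha_j=-\re F(z_j)=at_j^2+O(t_j^4),\qquad\beta_j=-t_j^{-1}\im F(z_j)=O(t_j^2).$$
The forms $F_j=F+\alpha_jx_1^{2d}+\beta_jx_1^{2d-1}x_2$ vanish at $z_j$ and tend to $F$. They are psd for large $j$, because $\beta_j^2\leq4c\alpha_j$. Thus $\ell_j(F_j)\geq0$, and \eqref{EClaim} follows.

Put $y(f)=f(\mathbf e_1)$, and let $\sigma$ be the sum of the squares of a basis of $\ker y$. If $h$ lies in the ideal of $Z$ at each real point, then by compactness of the sphere $h^2\leq C\sigma$ on $\rr^n$ for some constant $C$. Applying \eqref{EClaim} to $C\sigma-h^2$ gives $\ell(h^2)\leq0$, so $h\in W$.
\end{proof}

We use the lemma through the following remark. Choose $g\in W$ with $y(g)=1$. Then $g$ has no zeroes on $Z$, and $f=y(f)g$ on $Z$ for all $f\in W$. Therefore, for $f_i\in W$ and sections $c_i$ of a line bundle on $Z$,
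\begin{equation}\label{EContract}
\sum c_if_i=0\ \text{ on }Z\quad\Longrightarrow\quad\sum y(f_i)\,c_i=0\ \text{ on }Z.
\end{equation}

\subsection{Curves of Genus Three}
We now consider the cases $(3,10)$, $(4,6)$ and $(6,4)$. Fix a smooth real plane quartic $C$ that meets some line in four distinct real points, and let $K$ be its canonical bundle. All line bundles and sections below are real. We will use the base point free pencil trick: if $B$ is generated by a two-dimensional space $H^0(B)$, then the map $H^0(B)\otimes H^0(F)\to H^0(B\otimes F)$ has kernel $H^0(F\otimes B^{-1})$, and it is onto when $H^1(F\otimes B^{-1})=0$.

\begin{lemma}\label{LCurve}
In each of the three cases there is an embedding $C\subset\pp^{n-1}$, given by a line bundle $N$ of degree $4$, $6$ or $8$ respectively, such that the following hold with $L=N^d$.
\begin{enumerate}
\item[(a)] $C$ is projectively normal and its ideal is generated in degrees at most $d$.
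\item[(b)] If $y$ is a linear functional on $I(C)_d$, and $\sum y(f_i)l_i=0$ for every linear syzygy $\sum l_if_i=0$ with $f_i\in I(C)_d$, then $y=0$.
\item[(c)] The bundle $L\otimes K^{-1}$ has a section whose zeroes are all real and simple.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(3,10)$ take $N=K$, so that (a) is clear. If $q$ is the equation of $C$, then the syzygies $x_i(x_jq)-x_j(x_iq)=0$ give (b). A product of four general lines close to the given line gives (c).

For $(4,6)$ let $D$ be a sum of $14$ general real points. The real points of the Jacobian form the product of a torus and a $2$-group, and this group is divisible by $3$. So there is a bundle $N$ of degree $6$ with $N^3=K(D)$, which gives (c). Effective classes of degree $2$ form a surface in a threefold, so for general $D$ we have $H^0(N\otimes K^{-1})=0$. By Riemann-Roch $N$ then embeds $C$ in $\pp^3$. A smooth sextic of genus $3$ on an irreducible quadric is hyperelliptic, so $C$ lies on no quadric. Since $h^0(N^2)=10$ and $h^1(N)=0$, the ideal sheaf of $C$ is $3$-regular. This gives (a), and shows that the syzygies of the cubics in $I(C)$ are generated by linear ones. The hypothesis of (b) therefore extends to the Koszul syzygies. Thus $y(f)f'=y(f')f$ for all $f,f'$ in the four-dimensional space $I(C)_3$, and $y=0$.

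For $(6,4)$ let $B$ be the bundle of a sum of $4$ general real points. It is a base point free pencil, say with basis $b_1,b_2$. Take $N=K\otimes B$. Then $L\otimes K^{-1}=K\otimes B^2$, and (c) follows by multiplying three sections with real simple zeroes and no zero in common. A line bundle of degree at least $2g+2$ embeds a curve of genus $g$ as a projectively normal curve with ideal generated by quadrics \cite{Green}. This gives (a), and $\dim I(C)_2=21-14=7$.

By the pencil trick $H^0(N)=H^0(B)\otimes H^0(K)$, so $C$ lies on the Segre variety $X=\pp^1\times\pp^2$. The three quadrics defining $X$ satisfy a syzygy with independent linear coefficients, so a functional $y$ as in (b) vanishes on them. Since $h^0(B\otimes K^2)=10$, two independent forms $F_1,F_2$ of bidegree $(1,2)$ vanish on $C$. The four products $b_iF_j$ are independent, as otherwise the plane quartic would lie on a conic. Hence they give a basis of $I(C)_2/I(X)_2$. For nonzero $\omega\in H^0(K)$, the identity $(b_2\omega)(b_1F_j)-(b_1\omega)(b_2F_j)=0$ on $X$ lifts to a linear syzygy whose other terms involve only $I(X)_2$. Thus $y(b_iF_j)=0$, and (b) follows.
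\end{proof}

\begin{prop}\label{PBad}
In the cases $(3,10)$, $(4,6)$ and $(6,4)$ there is a rigid functional that is not a limit of functionals of index at most one.
\end{prop}
\begin{proof}
We construct a rigid functional from a set with one relation and then deform it.

Take the section from Lemma \ref{LCurve}(c) and a real point $o\in C$ where it does not vanish. View it as a section of the base point free bundle $L\otimes K^{-1}(o)$, and perturb it. We obtain a section $\eta$ whose zeroes form a set $\Gamma$ of simple real points with $o\notin\Gamma$. Choose a basis $\omega_1,\omega_2,\omega_3$ of $H^0(K)$ with $\omega_1(o)=\omega_2(o)=0$. The bundle $L(-\Gamma)\cong K(-o)$ is a base point free pencil, and the sections of $L$ vanishing on $\Gamma$ are spanned by $\eta\omega_1$ and $\eta\omega_2$.

We have $r(\Gamma)=h^1(K(-o))=1$. No proper subset of $\Gamma$ carries a relation, since $h^1(K(z-o))=0$ for $z\in\Gamma$. As $\Gamma$ has at least $13$ points, $H^1(\oo(\Gamma))=0$, and the pencil trick gives
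\begin{equation}\label{EPencil}
\omega_1H^0(L)+\omega_2H^0(L)=H^0(L\otimes K(-o)).
\end{equation}
Together with Lemma \ref{LCurve}(a), this verifies the hypotheses of Lemma \ref{LConstruct}. We get a rigid functional whose kernel is the preimage in $\hd$ of the span of $\eta\omega_1$, $\eta\omega_2$ and some $g\in H^0(L)$.

Adding a combination of the first two sections to $g$, we may assume that $g(o)=0$. By \eqref{EPencil} we can then write $\omega_3g=\omega_1g_1+\omega_2g_2$. For small $\epsilon\neq0$ let $V\subset H^0(L)$ be spanned by
$$f_1=\eta\omega_2-\epsilon g_1,\qquad f_2=-\eta\omega_1-\epsilon g_2,\qquad f_3=g.$$
These sections have no common zeroes, and they satisfy
\begin{equation}\label{ECanonical}
\omega_1f_1+\omega_2f_2+\epsilon\omega_3f_3=0.
\end{equation}
Let $\mathcal M$ be the kernel of $V\otimes\oo_C\to L$. It is a bundle of rank two with $\mathcal M^*\cong\mathcal M\otimes L$. The cokernel of $V\otimes H^0(L)\to H^0(L^2)$ is $H^1(\mathcal M\otimes L)$, which is Serre dual to $H^0(\mathcal M\otimes K)$. The last space is nonzero by \eqref{ECanonical}. So by Lemma \ref{LPerturb} the preimage $W\subset\hd$ of $V$ is the kernel of a rigid functional $\ell$.

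Suppose that $\ell$ is a limit of functionals of index at most one, and take $y$ and $Z$ from Lemma \ref{LFiber}. No nonzero linear form $l$ vanishes on $Z$. Indeed, we would have $lH_{n,d-1}\subset W$, while the image of $lH_{n,d-1}$ in $H^0(L)$ has dimension $h^0(N^{d-1})>3$. By \eqref{EContract} and Lemma \ref{LCurve}(b), the functional $y$ vanishes on $I(C)_d$. Hence $Z$ is a subscheme of $C$, and $y$ is a nonzero functional on $V$.

Applying \eqref{EContract} to \eqref{ECanonical}, we see that the nonzero canonical section $y(f_1)\omega_1+y(f_2)\omega_2+\epsilon y(f_3)\omega_3$ vanishes on $Z$. So $Z$ has length at most $4$, and by Lemma \ref{LFiber} the codimension of $W$ in $\hd$ is at most $4$. But this codimension is $h^0(L)-3\geq11$, a contradiction.
\end{proof}

\section{Proofs of Main Theorems}\label{SProofs}
\begin{proof}[Proof of Theorems \ref{T38} and \ref{T54}]
Choose a rigid $\ell$ with $\ell(p)<0$. By Theorem \ref{TKernel} its kernel is $U\oplus\rr g$, where $U$ has a basis of type (I), (II) or (III). By Lemma \ref{LGeneral}, an arbitrarily small real perturbation of this basis, of the same type, spans a space $U'$ that defines a set $\Gamma$ of $s$ distinct points of one of the stated kinds. The space $W'=U'\oplus\rr g$ still has no common zeroes, so $g(z_i)\neq0$ at all points of $\Gamma$.

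General forms $h_1,\dots,h_{n-1}\in U'$ define a zero-dimensional complete intersection containing $\Gamma$. Such a scheme imposes independent conditions in all degrees at least $(n-1)(d-1)$, and $(n-1)(d-1)\leq2d$. Thus the evaluations at the $z_i$ are linearly independent on $\h$.

In degree $d$ the set $\Gamma$ imposes at most $15-\dim U'=s-1$ conditions, so it carries a nonzero relation. Each nonzero relation $u$ gives a nonzero functional
\begin{equation}\label{EResidue}
f\mapsto\sum_{i=1}^s\frac{u_i}{g(z_i)}f(z_i),
\end{equation}
which vanishes on $\langle W'\rangle_{2d}$. By Lemma \ref{LPerturb}, $W'$ is the kernel of a rigid functional $\ell'$, and $\ell'(p)<0$ if the perturbation is small enough. By rigidity \eqref{EResidue} is a complex multiple of $\ell'$. Hence $r(\Gamma)=1$, and $\ell'$ is a certificate for $p$ on $\Gamma$.

Suppose that $u$ has $s'$ nonzero entries. The vectors of values of $\hd$ at the corresponding points lie in a hyperplane, and the nonzero vector of values of $g$ is in the kernel of the induced quadratic form. Thus $s-2=\operatorname{rank}Q_{\ell'}\leq s'-2$, and all weights of $\ell'$ are nonzero. The weights are unique, so they are compatible with conjugation. By Lemma \ref{LIndex} at most two points of $\Gamma$ are nonreal.
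\end{proof}

\begin{proof}[Proof of Theorem \ref{TRange}]
By Lemma \ref{LIndex} a psd form has no certificate on a set without relations, so $\rho(n,2d)\geq1$. Equality holds in the four listed cases by \cite[Theorems 1.1 and 1.2]{Ble} and Theorems \ref{T38} and \ref{T54}.

In the cases $(3,10)$, $(4,6)$ and $(6,4)$, Proposition \ref{PBad} and Lemma \ref{LLimit} give a psd form $p$ that is not sos, and on which all functionals of index at most one are nonnegative. These properties persist when $p$ is viewed as a form in more variables, since restricting a functional to forms in fewer variables does not increase its index. They also pass to $x_1^2p$. Indeed, this form is not sos, and $f\mapsto\ell(x_1^2f)$ has index at most one whenever $\ell$ does. Every case with $(n-2)(d-1)\geq4$ is reached from one of the three by these two operations. By Lemma \ref{LIndex} we have $\rho(n,2d)\geq2$ in all of them.
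\end{proof}

\begin{proof}[Proof of Corollary \ref{CTest}]
Let $p=\sum f_k^2$ and let $F$ be the vector of the $f_k$. By the triangle inequality $\|\re F(w)\|$ is at most the right hand side of \eqref{ETest}. Also
$$2\|\re F(w)\|^2=\|F(w)\|^2+\re p(w)\geq|p(w)|+\re p(w)=2\bigl(\re\sqrt{p(w)}\bigr)^2,$$
so \eqref{ETest} holds.

Now suppose that $p$ is psd and not sos, and take the certificate $\ell'$ constructed above. Let $w$ represent a nonreal point of $\Gamma$ if there is one. Otherwise let $w$ be a real representative of the point with negative weight. The remaining real points $v_i$, at most $m$ in number, have positive weights. We scale $w$ so that the relation reads $\re f(w)=\sum u_if(v_i)$. If \eqref{ETest} held, then for some $\theta\in[-1,1]$ the values
$$f(w)=\sqrt{p(w)},\qquad f(v_i)=\theta\operatorname{sgn}(u_i)\sqrt{p(v_i)}$$
would satisfy the relation, and so would be attained by some $f\in\hd$. This gives $\ell'(p)\geq\ell'(f^2)\geq0$, a contradiction.
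\end{proof}

\section{Necessity of the Complex Pair}\label{SPair}
We return to the cases $(3,8)$ and $(5,4)$. Let $s=nd+1$, which is $13$ or $11$.

\begin{lemma}\label{LForm}
There is a list of type (III) that defines $s$ reduced points, exactly two of which are nonreal.
\end{lemma}
\begin{proof}
Let $o=[0:\dots:0:1]$. We first choose $h_1,\dots,h_{n-1}\in\hd$ with $\sum_{i<n}x_ih_i=0$. For $n=3$ take $x_2m$ and $-x_1m$, with $m$ a general real cubic. For $n=5$ take a general real skew $5\times5$ matrix of linear forms, in coordinates where its last column is $(x_1,\dots,x_4,0)$. Let the $h_i$ be the four signed Pfaffians involving this column, and let $m$ be the fifth Pfaffian.

In both cases $x_im\in\langle h_1,\dots,h_{n-1}\rangle$ for $i<n$, and $m(o)\neq0$. So the $h_i$ define, as a scheme, the disjoint union of the reduced point $o$ and an elliptic normal curve $E$ of degree $n$, on which $m$ vanishes.

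Since $n$ is odd, $E$ has real points. Choose on $E$ a nonreal conjugate pair and $nd-3$ general real points. A unique further point completes them to a divisor of $\oo_E(d)$, and it is real and distinct from the others. As $E$ is projectively normal, this divisor is cut out by some $q\in\hd$. After subtracting a multiple of $m$ we have $q(o)=0$, so $q=\sum_{i<n}x_iq_i$. Then
$$h_1-\epsilon x_nq_1,\quad\dots,\quad h_{n-1}-\epsilon x_nq_{n-1},\quad\epsilon q$$
is a list of type (III).

Replacing $\epsilon q$ by $q$, we get a family of schemes whose fiber at $\epsilon=0$ consists of $s$ reduced points, exactly two of them nonreal. For small $\epsilon\neq0$ the fiber is supported near these points and has length at most one near each of them. Its total length is the top Chern class of $\Omega(d+1)$, which is $s$. So there is exactly one point near each, and by conjugation invariance it is real exactly when its limit is real.
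\end{proof}

\begin{proof}[Proof of Theorem \ref{TSharp}]
Let $f_1,\dots,f_n$ be the list from Lemma \ref{LForm}, with span $U$ and zero set $\Gamma$. We check the hypotheses of Lemma \ref{LConstruct}. The ideal sheaf of $\Gamma$ is resolved by the Koszul complex of the section $\sum f_i\,dx_i$. Its $j$-th term is a twist of $\bigwedge^jT$, hence of $\Omega^{n-1-j}$. Since $n$ is odd, Bott's formula gives $H^{j-1}(\Omega^{n-1-j}(k))=0$ for $2\leq j\leq n-1$ and all $k$. Together with the Euler sequence this shows that $I(\Gamma)=\langle U\rangle$.

We have $\dim U=n$, since $n-1$ forms of degree $d$ with finitely many common zeroes define a scheme of length $16$. Thus $r(\Gamma)=s-(15-n)=1$. Next we use the Cayley-Bacharach theorem of Griffiths and Harris \cite{GH}. It states that if a section of a bundle $\mathcal E$ of rank $n-1$ on $\pp^{n-1}$ has only simple isolated zeroes, then a section of $\det\mathcal E\otimes\oo(-n)$ vanishing at all but one of them vanishes at all of them. For $\mathcal E=\Omega(d+1)$ this line bundle is $\oo(d)$, so all coefficients of the relation are nonzero.

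Lemma \ref{LConstruct} now gives a rigid $\ell$ with kernel $W=U\oplus\rr g$, of dimension $n+1=17-s$. We show that the form $p_\epsilon$ of Lemma \ref{LLimit} has both required properties for all small $\epsilon$.

Suppose that, along a sequence $\epsilon\to0$, there are certificates on sets $\Gamma_\epsilon$ of at most $s-1$ points. Each $\Gamma_\epsilon$ carries a relation, so $I(\Gamma_\epsilon)_d$ contains a subspace of dimension $17-s$. These subspaces lie in the kernels of the certificates, so they converge to $W$. Each of them has a common zero, and therefore so does $W$, a contradiction.

Suppose next that, along a sequence $\epsilon\to0$, there are certificates on sets of real points with one relation. Take $y$ and $Z$ from the real case of Lemma \ref{LFiber}. By \eqref{EContract} the linear form $l=\sum y(f_i)x_i$ vanishes on $Z$, so $lH_{n,d-1}\subset W$. If $l\neq0$, then the restriction of $W$ to the hyperplane $l=0$ has dimension at most one, and $W$ has a common zero. So $l=0$, which means that $\ker y=U$ and $Z=\Gamma$. By Lemma \ref{LFiber}, $W$ contains all forms of degree $d$ that vanish at the $s-2$ real points of $\Gamma$. They form a space of dimension at least $17-s$, which must be all of $W$. Again $W$ has a common zero, a contradiction.
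\end{proof}

\section{Growth of the Number of Relations}\label{SGrowth}
We now prove Theorem \ref{TGrowth}, starting with the upper bounds. The kernel of a rigid functional contains $n-1$ real forms meeting transversely, and the functional is a combination of evaluations at their common zeroes \cite[Lemma 2.8]{Ble}. So $\rho(n,2d)\leq d^{\,n-1}$.

Next, identify $\h^*$ with $\h$ by apolarity, so that evaluations become powers of linear forms. Every form is a sum $\sum_{|\alpha|=2d-1}x^\alpha l_\alpha$ with $l_\alpha$ linear. By polarization, a product of $2d$ real linear forms is a combination of $2^{2d-1}$ powers of real linear forms. Hence $\rho(n,2d)\leq(2n)^{2d-1}$.

\subsection{Fixed Number of Variables}
The lower bound uses a grid construction of the kind by which Khovanskii proved sharpness of the Petrovskii-Oleinik inequalities \cite{Kho}.

\begin{prop}\label{PGrid}
Let $e_1,\dots,e_n$ be positive integers with $\sum(e_i-1)=2d$ and $e=\max e_i\leq d$. Then $\rho(n,2d)$ is at least the coefficient of $t^{d-e}$ in $\prod_{i=1}^n(1+t+\dots+t^{e_i-1})$.
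\end{prop}
\begin{proof}
The forms
$$q_i=\prod_{j=0}^{e_i-1}(x_i-jx_n)\quad(i<n),\qquad q_n=\prod_{j=d-e_n+1}^{d}\Bigl(x_1+\dots+x_{n-1}-\bigl(j+\tfrac12\bigr)x_n\Bigr)$$
have no common zeroes. Let $A$ be the quotient by the ideal they generate. Its socle has degree $2d$, and the coefficient in question is $\dim A_{d-e}$. Let $G=\prod_{i<n}\{0,\dots,e_i-1\}$ and $D=\sum_{i<n}(e_i-1)=2d-e_n+1$. Define
$$\ell(f)=\pm\sum_{\alpha\in G}\frac{u_\alpha}{q_n(\alpha,1)}f(\alpha,1),\qquad u_\alpha=(-1)^{|\alpha|}\prod_{i<n}\binom{e_i-1}{\alpha_i}.$$
The $u_\alpha$ are the coefficients of a finite difference of order $D$, which annihilates polynomials of degree less than $D$. Hence $\ell$ is a functional on $A_{2d}$. It is nonzero, since the monomials $x^\alpha$ with $\alpha\in G$ have degree at most $2d$ and form a basis of the functions on $G$.

We claim that $\ql$ is positive semidefinite for one choice of the sign. The weights on the layers $|\alpha|=j$ and $|\alpha|=j+1$ have equal signs exactly when $d-e_n<j\leq d$. So we can arrange that the negative layers are
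$$d-e_n,\ d-e_n-2,\ \dots\qquad\text{and}\qquad d+2,\ d+4,\ \dots.$$
The layers $j$ and $D-j$ have the same size. Therefore the number $k$ of negative weights equals the number of $\alpha\in G$ with $|\alpha|\leq d-e_n$.

The weights define a nondegenerate quadratic form on $\rr^G$. The image of $q_nH_{n,d-e_n}$ in $\rr^G$ has dimension at least $k$, is totally isotropic, and is orthogonal to the image of $\hd$. If $\ql(f)<0$, then the orthogonal complement of $f$ would contain this subspace while having only $k-1$ negative eigenvalues. This is impossible, and the claim follows. Since all $e_i\leq d$, the functional $\ell$ is rigid.

For small $\delta>0$ the form $m=\sum|x|^{2(e-e_i)}q_i^2-\delta|x|^{2e}$ is psd. For $f\in H_{n,d-e}$ we have
$$\ell(mf^2)=-\delta\,\ell(|x|^{2e}f^2)\leq0.$$
Equality holds only if $fH_{n,e}$ lies in the kernel of $\ell$, and by duality this means that $f=0$ in $A$. So the quadratic form $f\mapsto\ell(mf^2)$ has $\dim A_{d-e}$ negative eigenvalues, and it has at least as many for every nearby functional. For a functional of index at most $r$ it has at most $r$, since each term $-\re\bigl(m(w_j)f(w_j)^2\bigr)$ contributes at most one. Lemmas \ref{LLimit} and \ref{LIndex} complete the proof.
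\end{proof}

Fix $n\geq3$, let $d$ be large, and take the $e_i$ as equal as possible, so that $e_i=2d/n+O(1)$. The coefficient in Proposition \ref{PGrid} counts the integer vectors $\alpha$ with $0\leq\alpha_i<e_i$ and $\sum\alpha_i=d-e$. The average coordinate of such a vector is $d(n-2)/n^2+O(1)$, and $0<(n-2)/n^2<2/n$. So $\alpha_1,\dots,\alpha_{n-1}$ can be chosen freely in intervals of length proportional to $d$ around this value. This proves the first half of Theorem \ref{TGrowth}.

\subsection{Fixed Degree}
Here we construct a family of functionals that depends on too many parameters to be supported on few points.

\begin{prop}\label{PJoin}
Let $d\geq2$, and let $a>d+1$ be a prime with $8da\leq n$. Then
$$\rho(n,2d)\geq\frac1n\binom{a^d}{2}-\dim\hd.$$
\end{prop}
\begin{proof}
Let $E$ be the space of multilinear forms in $d$ blocks of $a$ variables. We declare its monomials $x_\alpha$, indexed by $\alpha\in(\mathbb Z/a)^d$, to be orthonormal. Call a symmetric matrix $Q$ on $E$ \textit{Hankel} if $Q_{\alpha\beta}$ depends only on the product $x_\alpha x_\beta$. All diagonal matrices are Hankel.

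Let $D$ be a diagonal matrix whose entries are distinct primes. Suppose that $Q$ and $DQD$ are both Hankel, and that $\alpha$ and $\beta$ differ in at least two coordinates. Exchanging one of these coordinates gives a different pair with the same product of monomials and a different product of primes. Hence $Q_{\alpha\beta}=0$.

The map $\alpha\mapsto\alpha+(\sum\alpha_i)(1,\dots,1)$ is a permutation of $(\mathbb Z/a)^d$. It sends no pair differing in exactly one coordinate to another such pair. Let $\Pi$ be its permutation matrix, and let $T_1,\dots,T_4$ be $I,D,\Pi,\Pi D$. If $T_j^{\top}QT_j$ is Hankel for $j\leq4$, then $Q$ is diagonal. Now let $O$ be any orthogonal matrix whose first column has no zero entry, and put $T_{4+j}=OT_j$. If $T_j^{\top}QT_j$ is Hankel for all $j\leq8$, then $Q$ and $O^{\top}QO$ are both diagonal. The first column of $O$ is then an eigenvector of $Q$, so $Q$ is a multiple of the identity.

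Take eight copies $E_1,\dots,E_8\subset\hd$ of $E$ in disjoint sets of variables, and let $U$ be their sum. Let $U^2\subset\h$ be the span of the products of two elements of $U$. A functional on $U^2$ is the same as a symmetric matrix on $U$ whose eight diagonal blocks are Hankel. Define the surjection $\tau:U\to E$ by $\tau(f_1,\dots,f_8)=\sum T_jf_j$. Since each $T_j^{\top}T_j$ is diagonal, there is a functional $\ell_O$ on $U^2$ with
$$\ell_O(fg)=\tau(f)\cdot\tau(g).$$
By the previous paragraph, any functional on $U^2$ whose matrix has $\ker\tau$ in its kernel is a multiple of $\ell_O$. The matrix $O$ is the $(1,5)$ block of $\ell_O$, so these functionals form a real manifold of dimension $\binom{a^d}{2}$.

Let $p_0$ be the sum of the squares of a basis of $\ker\tau$, let $\sigma$ be the sum of the squares of the monomials of $U$, and put $p_\epsilon=p_0-\epsilon\sigma$. Suppose that $\ell_\epsilon\in\sq^*$ and $\ell_\epsilon(p_\epsilon)<0$. Then $\ell_\epsilon(\sigma)>0$, and we scale so that $\ell_\epsilon(\sigma)=\ell_O(\sigma)$. As in Lemma \ref{LLimit}, the restrictions of $\ell_\epsilon$ to $U^2$ converge to $\ell_O$ as $\epsilon\to0$. Since $\ell_O$ has rank $a^d>1$, the $\ell_\epsilon$ cannot be real point evaluations for small $\epsilon$. Thus $p_\epsilon$ is psd for small $\epsilon$.

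The form $p_\epsilon$ is not sos. Indeed, in any representation $p_\epsilon=\sum f_i^2$ the exponents of the $f_i$ lie in half of the Newton polytope of $p_\epsilon$ \cite{Rez}, and so in the convex hull of the exponents of $U$. A point of this hull has the same degree $t_j\geq 0$ in each of the $d$ blocks of the $j$-th copy, with $\sum t_j=1$. For a lattice point one $t_j$ equals $1$ and the others vanish. Therefore $f_i\in U$, which contradicts $\ell_O(p_\epsilon)<0$.

It follows that $p_\epsilon$ has a certificate on at most $s=\rho(n,2d)+\dim\hd$ points. Absorbing the weights into the representatives, we see that every $\ell_O$ lies in the closure of the image of one polynomial map defined on $(\co^n)^s$. This closure is a complex variety of dimension at most $ns$, so its real points have dimension at most $ns$. Hence $ns\geq\binom{a^d}{2}$.
\end{proof}

For fixed $d\geq2$ and large $n$, Bertrand's postulate provides such a prime with $a\geq n/(32d)$. Since $\dim\hd=O(n^d)$ and $2d-1>d$, this completes the proof of Theorem \ref{TGrowth}.

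\medskip
Our results decide when $\rho(n,2d)=1$ and give its order of growth, but they do not give its exact value in any other case. The first open cases are those with $(n-2)(d-1)=4$:

\begin{question}
What are $\rho(3,10)$, $\rho(4,6)$ and $\rho(6,4)$?
\end{question}

\end{document}
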